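# Gaussian and Gumbel limit laws for the critical depinning force of an elastic line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the rescaled critical force of an elastic line of length $L$, in a medium of transverse period $M$, has the two limit laws that Bolech and Rosso inferred from simulations. At fixed $M$ it is Gaussian, with $\nu_{\rm FS}=2$, for every statistically homogeneous periodic disorder whose maximal force has finite variance. For a random manifold pinned by narrow wells it is still Gaussian when $M\ll L^{1/3}$, and it is Gumbel when $(\log L)^2\ll\log M\le L$, with explicit error bounds in both cases. For $M=L^{\zeta'}$ it is close to Gumbel for most large $\zeta'$, uniformly in $L$. No scaling hypothesis is used. The exponential tail behind the Gumbel law is derived from the statistical tilt symmetry.

---

Magnetic domain walls, contact lines and crack fronts are elastic manifolds moving through impurities [1,2]. Charge density waves obey the same equations, with a disorder that is periodic along the direction of motion [3]. At zero temperature both kinds of system stay pinned until the drive reaches a critical force $f_c$. In a finite sample this is the force that dislodges the most resistant of many strongly correlated configurations. The classical theory of extremes of independent variables [4] therefore does not determine its distribution.

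Bolech and Rosso [5] computed this distribution numerically for samples of length $L$ and transverse period $M$. At fixed $M$ they found a Gaussian. At $M=kL^\zeta$, where $\zeta$ is the roughness exponent, they found a family that runs from the Gaussian to the Gumbel law as $k$ grows. They concluded that $M\sim L^{\zeta'}$ gives the former for $\zeta'<\zeta$ and the latter for $\zeta'>\zeta$. Functional renormalization [6], further simulations and scaling arguments [7,8] have since supported this picture. Exact distributions are known for a single particle [9], and Gaussian fluctuations are known for a solvable toy chain [10]. Other exact results concern the existence of pinned and moving phases [11] and bounds on the threshold [12]. To our knowledge, the Gaussian law has not been proved for general periodic disorder, nor the Gumbel law for any line of diverging length.

The usual argument for the Gumbel law cuts a wide sample into independent strips. This only reduces the question to the tail of one strip, whose law changes with $L$. Upper and lower bounds on that tail are not enough. One must show that its logarithm is locally linear, with an error that tends to zero. In this letter we do so, after proving the Gaussian law for periodic lines.

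We consider a ring of $L\ge3$ sites with heights $h_i\in\mathbb R$ and unit elastic constant:
$$\dot h_i=\Delta h_i+f-F_i(h_i),\qquad \Delta h_i=h_{i+1}-2h_i+h_{i-1}.$$
A configuration is *blocked* if $\Delta h_i+f\le F_i(h_i)$ at every site. Following the no-passing rule [13], the critical force is defined as the largest force that admits a blocked configuration,
$$f_c=\max_h\,\min_i\,[F_i(h_i)-\Delta h_i].\tag{1}$$
We write $\hat f_c$ for $f_c$ rescaled to zero mean and unit variance. The pinning forces $F_i$ are independent and identically distributed. They are $M$-periodic and upper semicontinuous, and their law is invariant under translations of $h$. The value $-\infty$ is allowed, but $m_i=\max F_i$ is finite. The maxima below are then attained, by compactness.

For the random manifold we use the narrow-well model (see, e.g., [14]). Each site carries a unit-rate Poisson process of wells on the circle of length $M$, conditioned to be nonempty. The wells have independent thresholds $\xi\in[0,b]$. We set $F_i=\xi$ at a well and $F_i=-\infty$ elsewhere. The finite sawtooth force $\max_{y\le h}[\xi(y)-2(h-y)]$, with $y$ running over the wells, gives the same $f_c$, because lowering a site to its maximizing well keeps a configuration blocked.

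Two tools are used throughout. Let $\mathcal F_k$ be the information contained in $F_1,\dots,F_k$. If each shift $a_i$ is determined by $\mathcal F_{i-1}$, the functions $F_i(\cdot-a_i)$ are again independent with the original law, as one sees by revealing them in order. This is the statistical tilt symmetry [15], in a form that lets the shift depend on the disorder already seen.

As a first application, allow site-dependent forces $g_i$ and a *twist* $t$, meaning $h_{i+L}=h_i+t$. Any two deterministic choices of $(g,t)$ with the same total force $s=\sum g_i$ are related by a shift with $a_1=0$. The probability of a blocked configuration thus depends only on $s$, even if $h_1$ is restricted to an interval.

The second tool is the notion of a *chain*. A chain on the sites $k+1,\dots,k+n$ consists of heights at these sites, an entrance slope $v_k$ and an exit slope $v_{k+n}$. With $v_i=h_{i+1}-h_i$ in between, it must satisfy
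$$v_i\le v_{i-1}+F_i(h_i),\qquad k<i\le k+n.$$
Its *gain* is $v_{k+n}-v_k$. The entrance slope may always be raised and the exit slope lowered. Hence two adjacent chains can be joined if the height step between them lies above the entrance slope of the second and below the exit slope of the first. If the whole force $s$ acts on site $L$, a blocked ring is the same thing as a chain on $1,\dots,L$ with gain $s$ and entrance slope $h_1-h_L+t$.

We begin with periodic systems.

**Theorem 1.** *(a) Fix $M$. Suppose that $\mathbb E m_1^2<\infty$ and that $F_1$ is not almost surely equal to one fixed constant. There are $f_\infty$ and $\sigma>0$ such that*
$$\mathbb Ef_c=f_\infty+O(1/L),\qquad \sqrt{\operatorname{Var}f_c}=\sigma L^{-1/2}+O(1/L),$$
*and $\hat f_c$ converges to the standard Gaussian.*

*(b) For narrow wells, suppose that the threshold density has finite Fisher information $\mathcal I$ under translations. If $1\le M=o(L^{1/3})$, the Wasserstein-1 distance from $\hat f_c$ to the standard Gaussian is $O((M^3/L)^{1/4})$.*

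Part (a) gives $\nu_{\rm FS}=2$, which saturates the bound of Chayes *et al.* [16]. It covers the sinusoidal random-phase model at every pinning strength, and Gaussian splines on randomly placed grids.

*Proof.* We turn the heuristic block picture of [8] into an estimate. Let $S_n$ be the largest gain of a chain on $1,\dots,n$ with entrance slope $0$, and let $\sigma_n^2$ be its variance. Let $S'$ be the largest gain on $k+1,\dots,k+n$ with entrance slope $S_k$. By tilt symmetry, $S'$ is independent of $\mathcal F_k$ and distributed as $S_n$. Moreover,
$$S_k+S'-M\le S_{k+n}\le S_k+S'.\tag{2}$$
The upper bound holds because $v_k\le S_k$. For the lower bound, subtract $Mi$ from the optimal second chain, and translate it by a multiple of $M$ until it can be joined to the optimal first one. Since $S_1=m_1$, all the $S_n$ have finite variance. Subadditivity and superadditivity give a number $f_\infty$ with
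$$nf_\infty\le\mathbb ES_n\le nf_\infty+M.\tag{3}$$

Next we compare chains with rings:
$$\mathbb P(S_L\ge s+2M)\le\mathbb P(Lf_c\ge s)\le\mathbb P(S_L\ge s-M).\tag{4}$$
For the upper bound, add a multiple of $Mi$ to a blocked ring so that $v_0\in(-M,0]$, and then raise $v_0$ to $0$.

For the lower bound, take a chain of gain $s+2M$ and put $h_0=h_1-v_0$. Add $M[ki-(i-j)_+]$ to it, with $k\in\mathbb Z$ and $1\le j\le L$; a similar kink closes the ring in [10]. This lowers the gain by $M$ and can change $h_L-h_0$ by any multiple of $M$. Arrange that $h_L-h_0\in(-M,0]$. Raising the entrance slope to $h_1-h_L$ then costs less than $M$, which proves (4). Consequently $Lf_c$ and $S_L$ can be coupled to differ by at most $2M$.

Now cut the line into $k$ blocks, ending at sites $n_1<\dots<n_k=L$. Let $Z_j$ be the variable $S'$ of block $j$; these variables are independent. By (2), the martingale $Y_j=\mathbb E[S_L|\mathcal F_{n_j}]$ satisfies
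$$Y_j-S_{n_{j-1}}-Z_j-\mathbb ES_{L-n_j}\in[-2M,0].\tag{5}$$
So $Y_j-Y_{j-1}$ differs from $Z_j-\mathbb EZ_j$ by a martingale difference of variance at most $M^2$. It follows that
$$\Big\|S_L-\mathbb ES_L-\sum_j(Z_j-\mathbb EZ_j)\Big\|_2\le M\sqrt k.\tag{6}$$
Equal blocks give $|\sigma_{kn}/\sqrt{kn}-\sigma_n/\sqrt n|\le M/\sqrt n$. Exchanging $k$ and $n$ shows that $\sigma_n/\sqrt n$ has a limit $\sigma$, with $|\sigma_n-\sigma\sqrt n|\le M$. Apply the ordinary central limit theorem to blocks of fixed length $n$, and then let $n\to\infty$ in (6). This shows that $(S_L-\mathbb ES_L)/\sqrt L$ tends to a Gaussian of variance $\sigma^2$.

It remains to show that $\sigma>0$. By (5), each block of length $n$ contributes at least $\frac12\mathbb E(|Z-Z'|-2M)_+^2$ to $\sigma_L^2$, where $Z,Z'$ are independent copies of $S_n$. It is thus enough that the support of some $S_n$ have diameter larger than $2M$.

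Let $m^*$ be the essential supremum of $m_1$, and let $\mu<m^*$. With positive probability every $F_i$, $i\le n$, exceeds $\mu+4\epsilon$ somewhere within a small distance $\epsilon$ of $\mu i(i-1)/2$. In that case $S_n\ge n\mu$. By (3), we therefore need only $f_\infty<m^*$.

Suppose instead that $f_\infty=m^*$. Then $S_n=nm^*$ almost surely, so some $h$ satisfies $F_i(h+m^*i(i-1)/2)=m^*$ for all $i\le n$. The sets of $h$ on which these equalities fail are open, independent and statistically homogeneous. Unless $F_1\equiv m^*$, each contains any prescribed short arc with positive probability. For large $n$ they cover the circle with positive probability, a contradiction. This proves (a).

For (b), condition on the positions of the wells. Raising all thresholds by a constant raises $f_c$ by the same constant. The Cramér–Rao inequality therefore bounds the conditional variance below by $1/\mathcal I$ divided by the number of wells. That number has mean at most $2LM$, so $\operatorname{Var}f_c\ge1/(2\mathcal ILM)$. Hence $\Sigma:=\sigma\sqrt L\ge c\sqrt{L/M}\gg M$.

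Use $k=\lceil\Sigma/M\rceil$ blocks of nearly equal length $n$. Since $\sigma\le b+M$, we have $k=O(\sqrt L)$, and $\sigma\sqrt n\gg M$. By (5) with one-site blocks, the martingale $\mathbb E[S_n|\mathcal F_i]$ has increments bounded by $b+2M$. By (2), $\operatorname{Var}(S_n|\mathcal F_i)\le(\sigma\sqrt n+2M)^2$.

The John–Nirenberg inequality [17] states that a martingale with $\mathbb E[(Y_n-Y_{i-1})^2|\mathcal F_i]\le B^2$ for all $i$ has $\mathbb E|Y_n-Y_0|^3\le CB^3$. Thus $\mathbb E|Z_j-\mathbb EZ_j|^3\le C(\sigma\sqrt n)^3$. The Wasserstein distance from a normalized independent sum to the Gaussian is at most a constant times the sum of the third absolute moments [18], here $C/\sqrt k$. Equations (4) and (6) add $CM\sqrt k/\Sigma$. Both terms are $O(\sqrt{M/\Sigma})$, which proves (b). ∎

We turn to random manifolds in wide samples. We use narrow wells, and assume that for some $\alpha\ge0$
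$$\mathbb P(b-\xi\le\theta u)\ge\theta^\alpha\,\mathbb P(b-\xi\le u)\qquad(0<\theta\le1,\ u\ge0).\tag{7}$$
Equal thresholds and uniform thresholds satisfy (7). So does the density proportional to $\xi^2(b-\xi)^2$, to which Theorem 1(b) also applies. With $G(z)=\exp(-e^{-z})$, the distance to the Gumbel family is
$$D(L,M)=\inf_{u\in\mathbb R,\,w>0}\ \sup_z|\mathbb P(f_c\le u+wz)-G(z)|.$$
From now on, the constants $C$ and $c$ depend only on the law of $\xi$ and may change from line to line.

**Theorem 2.** *(a) For $L^8\le M\le e^L$,*
$$D(L,M)\le C\,\frac{\log L}{\sqrt{\log M}}.$$
*If the right side tends to zero, $\hat f_c$ converges to the Gumbel law of zero mean and unit variance.*

*(b) For $8\le\Lambda\le L/(2\log L)$,*
$$\frac1\Lambda\int_\Lambda^{2\Lambda}D(L,L^{\zeta'})\,d\zeta'\le C\Lambda^{-1/3}.$$

The mechanism is as follows. At an unusually large force, all blocked configurations in a strip meet each other at many sites. Extra forces applied between different meeting points are then resisted separately, although by tilt symmetry only their sum matters. This makes the tail almost log-convex. Cutting and rejoining chains makes it almost log-concave, so it must be locally exponential.

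Three of the ideas have precedents. Invariance is used to identify exponential intensities in other extreme value problems [19]. Disjoint-occurrence bounds produce cut points in Ornstein–Zernike theory [20]. Paths are cut and rearranged in first-passage percolation [21].

*Reduction to one strip.* We may take $L$ large. Put $W=L^4$ and $r=M/W$. In a medium with Poisson wells on the whole real axis, let $p(s)$ be the probability that, at total force $s$, some blocked configuration has $h_1\in[0,W]$. Write $J=-\log p$.

If every site has a well in $[0,L/2]$, the line is blocked at $f=-L$. Thus $p(-L^2)\ge1/2$. At any uniform force $f\ge-L$, a blocked configuration has $\Delta h_i\le2L$ and $\sum\Delta h_i=0$, so that
$$|h_i-h_1|\le|t|+2L^3.\tag{8}$$
For $s\ge-L^2$ this gives
$$(1-p(s))^{\lceil r\rceil}\le\mathbb P(Lf_c<s)\le\big(1-(1-4/L)p(s)\big)^{\lfloor r\rfloor}.\tag{9}$$
The lower bound is Harris's inequality, by which decreasing events of a Poisson process are positively correlated [22]. For the upper bound, shorten each window by $4L^3$, which makes the windows independent. The probability that a stationary random set meets an interval is concave in the length of the interval, since its increments decrease. Shortening therefore costs at most a factor $1-4/L$.

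We have ignored the conditioning on nonempty sites, which changes probabilities by at most $Le^{-M}$. From (9) and monotonicity, for all $s$,
$$\mathbb P(Lf_c<s)=G(J(s)-\log r)+O(1/L).\tag{10}$$

We need two elementary bounds on $p$. For $s<s'<bL$,
$$p(s)\le W\frac{(bL-s)^{L-1}}{L!},\qquad p(s')\ge\Big(\frac{bL-s'}{bL-s}\Big)^{(\alpha+1)L}p(s).\tag{11}$$
The first bounds the mean number of blocked configurations. The numbers $b-f-\Delta h_i$ lie in a simplex of sum $bL-s$, and the change of variables from $h_2,\dots,h_L$ has Jacobian $L$.

For the second, multiply all heights and all deficits $b-\xi$ by $\theta=(bL-s')/(bL-s)$. A configuration blocked at $s$ becomes blocked at $s'$. Now keep each well with probability $\theta^{\alpha+1}$. A chosen configuration is kept with probability $\theta^{(\alpha+1)L}$. By (7), for every $u$, the remaining wells of deficit at most $u$ have no more than their original intensity. They can therefore be coupled to an ordinary medium that has a well at least as strong at each of their positions.

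Fix a level $I\le L$. We may assume that $I/\log L$ is large, since otherwise the bounds of the theorem are trivial. Call $s$ *relevant* if $I/4\le J(s)\le4I$. By (11), a relevant $s$ lies in $[-L^2,(b-c)L]$. Also, $J$ is continuous below $bL$, diverges at $bL$, and obeys
$$0\le J(s')-J(s)\le C(s'-s)\qquad\text{for }s<s'\le(b-c/2)L.\tag{12}$$

**Lemma 1.** *If $s$ is relevant and $0<x\le L^4$, then $2J(s)\le J(s-x)+J(s+x)+C\log L$.*

*Proof.* Let $Q_n(u)$ be the probability that $n$ sites carry a chain of gain at least $u$, with a prescribed entrance slope and with first height in a prescribed unit interval. By tilt symmetry the prescriptions do not matter. Set $Q_0(u)=1_{\{u\le0\}}$. A chain that ends at height $h$ with exit slope $v$ can be joined to any chain that starts in $[h+v-1,h+v]$ with entrance slope $v-1$. Hence
$$Q_{k+n}(u+u'-1)\ge Q_k(u)\,Q_n(u').\tag{13}$$

A chain on $L$ sites with entrance slope $0$ and gain $u\ge-2L^2$ has $|h_L-h_1|\le L^4$. It blocks the ring at force $u-1$ for every twist in $[h_L-h_1,\,h_L-h_1+1]$. Integrating over twists gives
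$$Q_L(u)\le L^Cp(u-1).\tag{14}$$

Take two independent strips, blocked at $s+x$ and $s-x$ with the force on site $L$. Let $u_k$ and $u_k'$ be the gains of their chains over the first $k$ sites. Both increase by at most $b$ per site, and $u_k-u_k'$ goes from $0$ to $2x$. Choose $k$ with
$$u_k-u_k'\le x<u_{k+1}-u'_{k+1},$$
and delete site $k+1$. The left piece of either chain and the right piece of the other then have total gain at least $s-b$.

In each of the four pieces, round the entrance slope up and the exit slope down to integers, and record the integer part of the first height. These data and $k$ take at most $L^C$ values. For fixed values the four pieces use independent disorder. A union bound and (13) give
$$p(s+x)\,p(s-x)\le L^CQ_{L-1}(s-b-5)^2.$$
Add one site using (13) and $Q_1(0)=1-e^{-1}$. By (14) the right side is at most $L^Cp(s-b-7)^2$, and by (12) this is at most $L^Cp(s)^2$. ∎

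**Lemma 2.** *If $s$ is relevant, $x>0$ and $J(s+x)-J(s)\le3$, then*
$$J(s+2x)-2J(s+x)+J(s)\le\eta,\qquad \eta=C\,\frac{\log L}{I}.$$

*Proof.* Apply the uniform force $s/L$, and draw the twist uniformly from $[0,L^5]$, independently of the disorder. Call a blocked configuration with $h_1\in[0,W]$ a *survivor*, and let $\mathcal E$ be the event that one exists. Then $\mathbb P(\mathcal E)=p(s)\ge e^{-4L}$.

By (8), survivors lie in $|h|\le2L^5$. The probability that some site has more than $8L^5$ wells there is at most $Le^{-L^5}$. This is negligible compared with $p(s)/L^2$, and we discard that event.

A *stub* of length $k$ is a sequence of wells $h_1\in[0,W],h_2,\dots,h_k$ in this range that satisfies the blocking inequality at the sites $2,\dots,k-1$. Its *weight* is the probability, over the remaining sites and the twist, that it continues to a survivor. Whether it continues depends on the stub only through the wells $h_1,h_2,h_{k-1},h_k$. The stubs of each length thus fall into at most $N=(8L^5)^4$ classes.

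Consider the martingale $X_k=\mathbb P(\mathcal E|\mathcal F_k)$, completed by $X_{L+1}=1_{\mathcal E}$. For $1\le k\le L$, it lies between the largest weight of a stub of length $k$ and $N$ times that weight.

*Step 1: the martingale has no large jumps.* We show that there is $K=L^C$ such that, given $\mathcal E$ and with probability $1-O(1/L)$,
$$X_{k+1}\le KX_k\qquad(0\le k\le L).\tag{15}$$
Let $\epsilon=L^{-2}$, and let primes refer to the force $s/L+4\epsilon$. By (12), $\mathbb P(\mathcal E'|\mathcal E)\ge1-C/L$. Given $\mathcal E$, the process $1-X'_k/X_k$ is a nonnegative martingale. By Doob's inequality, $X_k\le2X_k'$ for all $k$, except with conditional probability $O(1/L)$.

Now fix $\mathcal F_k$, with $k<L$, and any possible last well of a primed stub of length $k+1$. Replace that well by one within distance $\epsilon$ whose threshold is at least $b-\epsilon$, staying in $[0,W]$ if $k=0$. Every primed continuation then becomes a survivor. By (7), a replacement exists with probability at least $c\epsilon^{\alpha+1}$, independently of the other sites and the twist. Therefore $X_k\ge c\epsilon^{\alpha+1}X'_{k+1}/N$. Likewise, a primed survivor is a survivor for all twists within $\epsilon$, so $X_L\ge\epsilon L^{-5}X'_{L+1}$. This proves (15).

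Define
$$R=K^3N^2L^6,\qquad\ell_j=p(s)R^j,\qquad\tau_j=\min\{k:X_k\ge\ell_j\}.$$
Let $n$ be the largest integer with $\ell_{3n+3}\le1$, so that $cI/\log L\le n\le L$. On $\mathcal E$ and (15) we have $1\le\tau_1<\dots<\tau_{3n+2}\le L$ and $X_{\tau_j}\le K\ell_j$. Doob's inequality also gives $\mathbb P(\tau_j\le L)\le p(s)/\ell_j$.

*Step 2: survivors meet often.* We show that, given $\mathcal E$ and with probability $1-O(1/L)$, any two survivors share a well in each interval of sites $(\tau_j,\tau_{j+1}]$, for $1\le j\le3n+1$.

Fix $j$, and call a stub *heavy* if its weight is at least $\omega=\ell_{j+1}/(NL^2)$. The probability that some survivor has a stub of length $\tau_{j+1}$ that is not heavy is at most $N\omega\,\mathbb P(\tau_{j+1}\le L)\le p(s)/L^2$.

Condition on $\mathcal F_{\tau_j}$, with $X_{\tau_j}\le K\ell_j$. The existence of a heavy stub longer than $\tau_j$ is an increasing event in the later wells. It forces $X$ to reach $\omega$, so its probability is at most $K\ell_j/\omega$. The van den Berg–Kesten inequality for marked Poisson processes [23] bounds the probability that two increasing events occur disjointly by the product of their probabilities. So two heavy stubs with no common well after $\tau_j$ exist with probability at most $(K\ell_j/\omega)^2$.

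Whether such a pair of length $\tau_{j+1}$ exists is known at time $\tau_{j+1}$. When $X_{\tau_{j+1}}\le K\ell_{j+1}$, the event $\mathcal E$ then follows with probability at most $K\ell_{j+1}$. The probability of having such a pair together with $\mathcal E$ and (15) is thus at most
$$\frac{p(s)}{\ell_j}\Big(\frac{K\ell_j}{\omega}\Big)^2K\ell_{j+1}=\frac{p(s)}{L^2}.$$
Summing over $j$ completes Step 2.

*Step 3: extra forces.* For $1\le j\le n$, let $A_j\subset\mathcal E$ be the event that a survivor remains when an extra force $x$ acts at the site $\min(\tau_{3j},L)$. Let $A_{ij}$ be the event that one remains when the extra forces $i$ and $j$ act together. Although these sites are random,
$$\mathbb P(A_j)=(1+O(L^{-2}))\,p(s+x),\qquad\mathbb P(A_{ij})=(1+O(L^{-2}))\,p(s+2x).\tag{16}$$

To see this, note that for a stopping time $\tau$ the shift $a_k=x(k-\tau)_+$ is determined by $\mathcal F_{k-1}$. Adding it to the heights moves the extra force from $\tau$ to site $L$ and changes the twist to $t+a_L$. For two forces, add the two shifts. The shifted medium has the original law, and $0\le a_L\le4L^3$ because $x\le2L^2$. The range of the new twist therefore contains $[4L^3,L^5]$ and is contained in $[0,L^5+4L^3]$. Integrating over these two deterministic intervals gives (16).

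Suppose that the conclusion of Step 2 holds, and that $A_i$ and $A_j$ occur with $i<j$. Let $h$ and $h'$ be the corresponding survivors. They share wells at four sites with
$$\tau_{3i}<k_1<k_2<\tau_{3j}<k_3<k_4\le L.$$
Take $h'$ on $[k_2,k_3]$, take $\min(h,h')$ on $[k_1,k_2]\cup[k_3,k_4]$, and take $h$ elsewhere. At each site the result agrees with one of $h,h'$ and is not above that configuration at the two neighbors. That configuration is $h$ at $\tau_{3i}$ and $h'$ at $\tau_{3j}$. The result therefore resists both extra forces, and
$$\mathbb P(A_i\cap A_j)\le\mathbb P(A_{ij})+Cp(s)/L.$$
Apply the Cauchy–Schwarz inequality to $n^{-1}\sum_j1_{A_j}$, given $\mathcal E$:
$$\Big(\frac{p(s+x)}{p(s)}\Big)^2\le\frac{p(s+2x)}{p(s)}+\frac1n+\frac CL.$$
The left side is at least $e^{-6}$, so taking logarithms proves the lemma. ∎

To conclude we use one elementary fact. If all second differences of a continuous function on an interval are at most $\eta$, the function lies above its chord minus $\eta$. To prove it, subtract the chord and take the second difference centered at the minimum that reaches the nearer endpoint.

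*Proof of Theorem 2(a).* Take $I=\log r$ and $q=\lceil\sqrt I\,\rceil$. We may assume that $\gamma=\log L/\sqrt I$ is small. Note that $q\eta\le C\gamma$.

Let $|J(s)-I|\le I/4$, put $d_k=J(s+(k+1)x)-J(s+kx)$, and suppose that $d_0\le2$. By induction, Lemma 2 gives $d_{k+1}\le d_k+\eta\le3$ for $0\le k<4q$. Lemma 1 gives
$$\sum_{k=1}^{4q}d_{-k}\le\sum_{k=0}^{4q-1}d_k+C\log L.\tag{17}$$
In particular, the points $s-kx$ with $k\le4q$ are relevant. Lemma 2 then yields $d_{-k}\ge d_0-k\eta$, the case $d_{-k}>3$ being trivial.

The left side of (17) is thus at least $4q(d_0-4q\eta)$. For any $0\le k\le2q$, the sum on the right is at most $2q(d_0+d_k)+16q^2\eta$. Together with the upper bound on $d_k$, this shows that
$$|d_k-d_0|\le C\gamma\qquad(0\le k\le2q).\tag{18}$$

Choose $s$ with $J(s)=I-q$, and choose $x=w$ so that $d_0=1$. By (18), $J$ rises by $1+O(\gamma)$ on each of the next $2q$ intervals of length $w$. The case $k=1$ of (18) shows that all second differences inside these intervals are $O(\gamma)$. Hence $J$ is within $C\gamma$ of each chord. If $J(s_*)=I$, we obtain
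$$J(s_*+wz)=I+z+O(\gamma(1+|z|))\qquad(|z|\le q/2).\tag{19}$$
Insert this in (10) and use monotonicity for $|z|>q/2$. The result is $D\le C\gamma$.

It remains to control the moments of $U=(Lf_c-s_*)/w$. Equations (9) and (19) give $\mathbb P(|U|>z)\le Ce^{-z/2}$ for $z\le q/2$. We have $w\ge c$ by (12). Also $-2H\le f_c\le b$, where $H$ is the largest distance from height $0$ to the next well of a site. Hence $\mathbb EU^4\le L^C$, and
$$\mathbb E[U^2;\,|U|>q/2]\le L^Ce^{-q/8}.$$
This vanishes when $\gamma\to0$, because then $q\gg\log L$. So $U^2$ is uniformly integrable, and the mean and variance of $U$ converge to those of $G$. ∎

*Proof of Theorem 2(b).* Take $I=\Lambda\log L$, so that $\eta=C/\Lambda$, and put $\delta=\Lambda^{-1/3}$. Choose relevant points $s_k$ with $J(s_k)=k\delta$. Their spacings $w_k=s_{k+1}-s_k$ lie in $[c\delta,2L^2]$.

By Lemma 2, on $[s_k,s_{k+2}]$ the function $J$ lies above its chord minus $\eta$. At $s_{k+1}$ this says that $w_{k+1}/w_k\ge(\delta-\eta)/(\delta+\eta)$. Thus $\log w_k$ falls by at most $3\eta/\delta$ per step, while staying in an interval of length $C\log L$. With $e_k=|\log(w_{k+1}/w_k)|$, its total variation is
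$$\sum_ke_k\le C\log L+CI\eta/\delta^2\le C\delta I.$$

For $M=L^{\zeta'}$ with $\zeta'\in[\Lambda,2\Lambda]$, we have $\log r\in[I/2,2I]$. Put
$$V=\sum_je_j\,e^{-|j\delta-\log r|/2}.$$
The average of $V$ over $\zeta'$ is at most $C\delta$. It is therefore enough to show that $D\le C(\delta+V)$, and we may assume that $V$ is small.

Let $k=\lfloor\delta^{-1}\log r\rfloor$, and write $s=s_k+zw_k/\delta$ and $J(s)=\log r+y$. For $|y|\le I/5$, every spacing between $s_k$ and $s$ satisfies $|\log(w_j/w_k)|\le CVe^{|y|/2}$. As long as this bound is below $1/4$,
$$|z-y|\le C\delta+CV|y|e^{|y|/2},\qquad|z|\ge\tfrac34|y|-C.$$
Since $G'(z)\le Ce^{-|z|}$, we get $|G(z)-G(y)|\le C(\delta+V)$. At the two ends of this range of $y$, the value $G(y)$ is within $C(\delta+V)$ of $0$ and $1$, so monotonicity covers the remaining values. Equation (10) finishes the proof. ∎

Part (b) addresses the power-law scalings $M=L^{\zeta'}$ discussed in [5]. For all but a fraction $C\Lambda^{-1/6}$ of the exponents in $[\Lambda,2\Lambda]$, the critical force is within $\Lambda^{-1/6}$ of a Gumbel law, however long the line is.

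This law is not inherited from the microscopic disorder. At fixed $L$, Eq. (11) shows that $p(s)$ vanishes no faster than a power of $bL-s$. A single strip is therefore not in the Gumbel domain of attraction [4]. The exponential tail appears only as the length of the line diverges.

In summary, the Gaussian law and the exponent $\nu_{\rm FS}=2$ hold for periodic lines under a finite-variance condition. For one and the same random manifold, the critical force is Gaussian in narrow samples and Gumbel in wide ones, with $L$ and $M$ diverging together.

Several parts of the scenario of [5] remain open. Our proofs are for lines. The Gumbel theorem uses narrow wells, because two configurations must meet exactly in order to be glued. We do not obtain the family at $M=kL^\zeta$, the Gaussian law for $1/3\le\zeta'<\zeta$, or Gumbel convergence at a single fixed exponent. The factors $\log L$ in Lemmas 1 and 2 come from counting configurations at the resolution of individual wells. Counting them at the scale of the correlation length is the natural way to approach $\zeta'=\zeta$.

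---

[1] S. Lemerle *et al.*, Phys. Rev. Lett. **80**, 849 (1998).

[2] K. J. Wiese, Rep. Prog. Phys. **85**, 086502 (2022).

[3] G. Grüner, Rev. Mod. Phys. **60**, 1129 (1988).

[4] S. I. Resnick, *Extreme Values, Regular Variation, and Point Processes* (Springer, 1987).

[5] C. J. Bolech and A. Rosso, Phys. Rev. Lett. **93**, 125701 (2004); arXiv:cond-mat/0403023.

[6] A. A. Fedorenko, P. Le Doussal and K. J. Wiese, Phys. Rev. E **74**, 041110 (2006).

[7] S. Bustingorry and A. B. Kolton, arXiv:1012.4507.

[8] A. B. Kolton, S. Bustingorry, E. E. Ferrero and A. Rosso, J. Stat. Mech. P12004 (2013); arXiv:1308.4329.

[9] P. Le Doussal and K. J. Wiese, Phys. Rev. E **79**, 051105 (2009).

[10] D. C. Kaspar and M. Mungan, arXiv:1304.2845 and arXiv:1311.5975.

[11] N. Dirr, P. W. Dondl and M. Scheutzow, Interfaces Free Bound. **13**, 411 (2011); T. Bodineau and A. Teixeira, Commun. Math. Phys. **334**, 843 (2015).

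[12] Y. V. Fyodorov, P. Le Doussal, A. Rosso and C. Texier, Ann. Phys. **397**, 1 (2018).

[13] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).

[14] E. A. Jagla, F. P. Landes and A. Rosso, Phys. Rev. Lett. **112**, 174301 (2014).

[15] U. Schulz, J. Villain, E. Brézin and H. Orland, J. Stat. Phys. **51**, 1 (1988); O. Narayan and D. S. Fisher, Phys. Rev. B **48**, 7030 (1993).

[16] J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[17] A. M. Garsia, *Martingale Inequalities* (Benjamin, 1973).

[18] L. H. Y. Chen, L. Goldstein and Q.-M. Shao, *Normal Approximation by Stein's Method* (Springer, 2011).

[19] A. Ruzmaikina and M. Aizenman, Ann. Probab. **33**, 82 (2005); M. Biskup and O. Louidor, Commun. Math. Phys. **345**, 271 (2016).

[20] M. Campanino and D. Ioffe, Ann. Probab. **30**, 652 (2002).

[21] K. S. Alexander, Ann. Probab. **25**, 30 (1997).

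[22] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).

[23] J. van den Berg, J. Appl. Probab. **33**, 420 (1996).
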